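\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\numberwithin{equation}{section}

\newcommand{\A}{\mathcal A}
\newcommand{\En}{\mathcal E}
\newcommand{\Ex}{\mathbb E}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{Spectral gap of the Schreier graphs of bireversible automata}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A second action of the free group, which exists for every bireversible
automaton, is used to estimate the spectral gap of the Schreier graphs
of the automaton on the levels of the rooted tree. If the group of the
automaton is locally primitive and is not a torsion group, the gap at
level $n$ is at least an inverse polynomial in $n$. In particular, the
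Aleshin and the Bellaterra graphs, which have $2^n$ vertices, have
spectral gap at least a constant multiple of $n^{-7}$.
\end{abstract}

\maketitle

\section{Introduction}

A finite automaton encodes an infinite tower of finite regular graphs,
namely the Schreier graphs $\Gamma_n$ of the action of its group on the
levels of a rooted tree. The spectra of these graphs connect group
theory with random walks, analysis on fractals, and the theory of
expanders.

In a few cases the spectra are known completely~\cite{BG,GZ}. For
instance, Grigorchuk and \v Suni\'c~\cite{GS-spectrum} calculated them
for the Hanoi Towers group on three pegs, one of their motivations
being that the second eigenvalue controls the diameter. Such
calculations depend on a renormalization in finitely many parameters,
and for most automata none is known.

The purpose of this note is to estimate the spectral gap $\delta(n)$ of
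$\Gamma_n$ for a class of automata without using any renormalization.

The problem of how $\delta(n)$ can behave was raised in~\cite{GS-cr},
where expanders and intermediate decay (faster than polynomial, slower
than exponential) are singled out as the two missing types. The decay
is exponential for the Hanoi Towers groups and polynomial for the
lamplighter group~\cite{GZ}. Expanders do arise from some automata of
arithmetic origin (see~\cite{GM,G-topics}). The best known undecided
cases are two automata with three states over two letters, the Aleshin
automaton
\[
 a=(01)(c,b), \qquad b=(01)(b,c), \qquad c=(a,a),
\]
and the Bellaterra automaton
\[
 a=(c,b), \qquad b=(b,c), \qquad c=(01)(a,a).
\]
Grigorchuk asked whether their Schreier graphs are
expanders~\cite[Section~10]{G-topics}. Malyshev and Pak~\cite{MP}
conjectured that they are, and proved that the diameters are $O(n^2)$.

For Schreier graphs, however, a small diameter says very little about
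the gap. The general estimate~\cite[Lemma~1.9]{Chung} turns the result
of Malyshev and Pak into a lower bound of order $n^{-2}2^{-n}$. The
Hanoi Towers graphs on four pegs show that a loss of this kind can be
real, since their diameters are $\exp(O(\sqrt n))$ (see~\cite{Szegedy})
and their gaps are exponentially small. We are not aware of any earlier
subexponential lower bound for the gap of the Aleshin or the Bellaterra
graphs.

Both automata are bireversible (precise definitions are given in the
next section). Call a group of tree automorphisms \emph{locally
primitive} if the stabilizer of each vertex acts primitively on the
children of that vertex. If the size of the alphabet is prime, this
just means that all the graphs $\Gamma_n$ are connected. Our main
result is as follows.

\begin{theorem}\label{t:main}
Let $\A$ be a bireversible automaton over an alphabet $X$. Assume that
the group generated by $\A$ is locally primitive and contains an
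element of infinite order. Then there are constants $C$ and $\kappa$,
the latter depending only on $|X|$, such that, for $n\ge 1$,
\[
 \delta(n)\ \ge\ \frac{1}{Cn^{\kappa}} .
\]

If the root permutations of the states commute, in particular if
$|X|=2$, one may take $\kappa=7$.

The estimate holds, with $\kappa=7$, for the Aleshin and the Bellaterra
automata.
\end{theorem}

Thus in the Aleshin and the Bellaterra graphs every set $S$ containing
at most half of the $2^n$ vertices is left by at least $|S|/(Cn^7)$
edges, and the lazy random walk mixes in $O(n^8)$ steps. We do not
prove that these graphs are expanders. In the generality of
Theorem~\ref{t:main} expansion is false, since in
Section~\ref{s:comments} we give an automaton that satisfies the
hypotheses and has gap of order $n^{-2}$. The method also rules out
intermediate decay for all binary automata whose recurrent states form
a bireversible automaton (Corollary~\ref{c:dichotomy}).

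The idea of the proof is the following. A bireversible automaton can be
driven from the middle of a word. Consequently, an almost invariant
function on level $n$ yields a family of only $|X|^n$ functions on the
whole tree that is approximately permuted by every short word in the
generators. On the other hand, words of polynomial length move a
typical member of the family to far more than $|X|^n$ essentially
different positions.

The first step is a form of the correspondence between bireversible
automata, commensurators and square complexes~\cite{MNS,GM}. The second
starts from a device used by Malyshev and Pak~\cite{MP}, who obtain
short elements of stabilizers from growth, the pigeonhole principle,
and passage to sections.

\section{Bireversible automata and associated Schreier graphs}

Fix an alphabet $X$ with $d\ge2$ letters. The words over $X$ form a
rooted tree $X^*$, with level $n$ equal to $X^n$, in which the children
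of $v$ are the words $vx$, $x\in X$. The \emph{section} $g_v$ of a tree
automorphism $g$ is defined by $g(vu)=g(v)g_v(u)$. The notation
$g=\pi(g_0,\dots,g_{d-1})$ records the \emph{root permutation} $\pi$ by
which $g$ acts on $X$ and the sections at the first level.

An (invertible) \emph{automaton} $\A$ consists of a finite set $Q$ of
states and a map
\begin{equation}\label{e:automaton}
 Q\times X\to X\times Q, \qquad (s,x)\mapsto (s(x),s_x),
\end{equation}
such that $x\mapsto s(x)$ is a permutation for each $s$. The states act
on the tree by the rule $s(xu)=s(x)s_x(u)$ and generate a group $G$. We
write $s_v$ also for the state reached from $s$ after reading $v$. The
automaton is \emph{bireversible} if the map~\eqref{e:automaton} is
bijective and $s\mapsto s_x$ is a permutation of $Q$ for each $x$.

Denote by $F$ the free group on $Q$, which acts on the tree through
$G$, and by $|w|$ the length of $w\in F$. Let $B(R)$ be the set of
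elements of $G$ represented by words of length at most $R$. Note that
$B(R)$ is closed under taking sections. Let $G_k$ be the finite
permutation group induced by $G$ on $X^k$.

The Schreier graph $\Gamma_n$ has vertex set $X^n$ and an edge joining
$v$ and $s(v)$ for each $v\in X^n$ and $s\in Q$. It is connected
exactly when $G$ is transitive on $X^n$. A locally primitive group is
transitive on all levels.

Functions are real valued, unless stated otherwise, and norms and inner
products of functions on a finite set are taken with respect to the
uniform probability measure. The Markov operator of $\Gamma_n$ and the
associated energy are
\begin{gather*}
 M_nf=\frac1{2|Q|}\sum_{s\in Q}(f\circ s+f\circ s^{-1}),\\
 \En(f)=\langle f-M_nf,f\rangle=\frac1{2|Q|}\sum_{s\in Q}\|f\circ s-f\|^2 .
\end{gather*}
The \emph{spectral gap} $\delta(n)$ is the minimum of $\En(f)/\|f\|^2$
over the nonzero functions $f$ on $X^n$ with mean zero.

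For a function $f$ on $X^m$, where $1\le m\le n$, and for $k\ge1$,
define a function $f_k$ on $X^n\times X^k$ by
\begin{equation}\label{e:fk}
 f_k(z,u)=f(v), \qquad\text{where $v$ is the suffix of length $m$ of $zu$}.
\end{equation}
Clearly $\|f_k\|=\|f\|$.

\begin{lemma}\label{l:second}
Let $\A$ be bireversible and $n\ge1$. There is an action
$(w,z)\mapsto w*z$ of $F$ on $X^n$ with the following property. If $F$
acts on $X^n\times X^k$ by $w(z,u)=(w*z,w(u))$, then, for all $f$ and
$k$ as above and all $w\in F$,
\[
 \|f_k\circ w-f_k\|^2\le 2|Q|\,|w|^2\,\En(f).
\]
\end{lemma}

\begin{proof}
For each word $z$ the map $q\mapsto q_z$ is a permutation of $Q$. Given
$s\in Q$ and $z\in X^n$, let $q$ be the unique state with $q_z=s$, and
set $s*z=q(z)$. The map $(q,z)\mapsto(q(z),q_z)$ from $Q\times X^n$ to
$X^n\times Q$ is a composition of $n$ bijections, each of which
applies~\eqref{e:automaton} at one position. Therefore $s$ and $s*z$
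determine $z$. Thus each $s$ permutes $X^n$, and we obtain an action of
$F$.

Identify $(z,u)$ with the word $zu$. Then $s(z,u)=q(z)s(u)=q(zu)$ and,
for fixed $z$, the state $q$ runs over $Q$ when $s$ does. Hence the sum
$\sum_s\|f_k\circ s-f_k\|^2$ is the same for the new action as for the
usual action on $X^{n+k}$. Write $zu=yv$, with $v\in X^m$. We have
$f_k(q(yv))=f(q_y(v))$ and, for fixed $y$, the state $q_y$ runs over
$Q$ when $q$ does. So the sum is equal to $2|Q|\En(f)$. This proves the
claim for $|w|=1$. The general case follows by the triangle inequality,
since $F$ acts by isometries.
\end{proof}

The action $*$ need not factor through $G$. For this reason we work
with words in $F$ throughout.

\section{Spectral gap of $\Gamma_n$}

In this section $C$ denotes a constant that depends only on the
automaton and may change from line to line.

Call a function $f$ on $X^m$, $m\ge1$, \emph{balanced} if
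$\sum_{x\in X}f(vx)=0$ for every $v\in X^{m-1}$. An eigenfunction could
be concentrated on very few vertices, so we first replace it by a
bounded function of reasonably large norm. This step works for every
automaton.

\begin{lemma}\label{l:flat}
For $n\ge1$, there exist $m$, $1\le m\le n$, and a balanced function
$f$ on $X^m$ such that
\[
 |f|\le1, \qquad \|f\|^2\ge\frac1{64dn}, \qquad \En(f)\le\delta(n).
\]
\end{lemma}

\begin{proof}
Let $\varphi$ be an eigenfunction of $M_n$ with mean zero and
eigenvalue $1-\delta(n)$. Changing the sign if necessary, we may assume
that $\varphi$ is positive on at most half of $X^n$. Its positive part
$\varphi_+$ is nonzero and
\[
 \langle M_n\varphi_+,\varphi_+\rangle\ge
 \langle M_n\varphi,\varphi_+\rangle=(1-\delta(n))\|\varphi_+\|^2 .
\]
Thus $\psi=\varphi_+/\|\varphi_+\|$ satisfies $\En(\psi)\le\delta(n)$.
For $0\le m\le n$ and $v\in X^m$, let $\psi_m(v)$ be the norm of the
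function $u\mapsto\psi(vu)$ on $X^{n-m}$. By the triangle inequality,
$\En(\psi_m)\le\En(\psi)$.

Let $\Phi(t)=\max(1-t,0)^2$. We have $\Phi(\psi_0^2)=0$, while the mean
of $\Phi(\psi_n^2)$ is at least $1/2$. Choose $m\ge1$ for which the
mean of $\Phi(\psi_m^2)$ exceeds that of $\Phi(\psi_{m-1}^2)$ by at
least $1/(2n)$, and set $h=\min(\psi_m,2)$. Then $\En(h)\le\delta(n)$.

Fix $v\in X^{m-1}$. The numbers $t_x=\psi_m(vx)^2$, $x\in X$, have mean
$\bar t=\psi_{m-1}(v)^2$. Let
\[
 J(v)=\frac1d\sum_{x\in X}\Phi(t_x)-\Phi(\bar t),
\]
and let $V(v)$ be the variance of the $d$ numbers $h(vx)$. We claim
that $J(v)\le 8dV(v)$. If all $t_x\ge1$, then $J(v)=0$. If all
$t_x\le4$, then $J(v)$ is at most the variance of the $t_x$, because
$\Phi'$ is $2$-Lipschitz, and this variance is at most $16V(v)$. In the
remaining case some $t_x$ is less than 1 and another is greater than 4,
so that $V(v)\ge1/(2d)$, while $J(v)\le1$. The claim follows. Therefore
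the mean of $V$ is at least $1/(16dn)$.

Let $\Pi h$ be the function obtained by averaging $h$ over the last
letter, and set $f=(h-\Pi h)/2$. This function is balanced, $|f|\le1$,
and $\|f\|^2\ge1/(64dn)$. Since $1-\Pi$ is an orthogonal projection
that commutes with $G$, we have $\En(f)\le\En(h)$.
\end{proof}

Next we look for normal subgroups of the groups $G_k$ that are
generated by short words and whose orders have a prescribed product, up
to a bounded power.

\begin{lemma}\label{l:normal}
Let $K\ge1$ and $|B(R)|\ge(d!)^K$. There exist $j\ge1$ and, for
$k=1,\dots,j$, a normal subgroup $N_k$ of $G_k$, acting trivially on
level $k-1$, such that the following holds.

\textup{(i)} If $|N_k|=(d!)^{\nu_k}$, then
$K\le\nu_1+\dots+\nu_j\le(d+1)K$.

\textup{(ii)} The group $N_k$ is generated by the images of at most
$\log_2|N_k|$ words, each of length at most $2R+2\log_2|N_k|$.
\end{lemma}

\begin{proof}
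For $k\ge1$, let $S_k$ be the set of elements of $B(2R)$ that act
trivially on level $k-1$, and let $N_k$ be the normal closure of the
image of $S_k$ in $G_k$.

If two elements of $B(R)$ agree on level $k-1$, they differ by an
element of $S_k$. By induction, the image of $B(R)$ in $G_k$ has at
most $|N_1|\cdots|N_k|$ elements. For large $k$ the set $B(R)$ embeds
in $G_k$. Hence there is a smallest $j$ with $\nu_1+\dots+\nu_j\ge K$.

For $k\ge1$, taking sections at the first level embeds $N_{k+1}$ in
$G_k^d$. If $g\in S_{k+1}$, $h\in G$ and $x\in X$, then
\[
 (hgh^{-1})_{h(x)}=h_xg_xh_x^{-1}, \qquad g_x\in S_k .
\]
So the image of $N_{k+1}$ lies in $N_k^d$, and $\nu_{k+1}\le d\nu_k$.
Since $\nu_1\le1$, the minimality of $j$ gives $\nu_j\le dK$, and (i)
follows.

For (ii), we choose the generators one at a time. Suppose that the
words chosen so far generate a proper subgroup $H$ of $N_k$. Then
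either the image of some element of $S_k$ is not in $H$, or $H$ is not
normal in $G_k$. In the first case we add a word of length at most $2R$
whose image is in $N_k\setminus H$. In the second case we add such a
word of the form $s\gamma s^{-1}$, where $s\in Q$ and $\gamma$ was
chosen earlier. Each step at least doubles the order of $H$, and the
word added at step $i$ has length at most $2R+2i$.
\end{proof}

The subgroups $N_k$ can be sampled by a random word that moves
functions of small energy only slightly.

\begin{lemma}\label{l:word}
Let $\A$ be bireversible and let $K$, $R$ and $N_1,\dots,N_j$ be as in
Lemma~\ref{l:normal}. There are independent random elements
$w_1,\dots,w_j$ of $F$ such that the image of $w_k$ in $G_k$ is
uniformly distributed in $N_k$, and such that $w=w_1\cdots w_j$
satisfies
\[
 \bigl(\Ex\|f_k\circ w-f_k\|^2\bigr)^2\le CK^\beta R^2\,\En(f)\,\|f\|^2
\]
for all $n$, $f$ and $k$ as in Lemma~\ref{l:second}. The exponent
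$\beta$ depends only on $d$. If the root permutations of the states
commute, one may take $\beta=1$.
\end{lemma}

\begin{proof}
Since $|B(R)|\le(2|Q|+1)^R$, we have $K\le CR$. Thus
Lemma~\ref{l:normal} provides at most $CK$ generators in all, each of
length at most $CR$.

We construct $w$ as a product $\xi_1\cdots\xi_T$ of independent random
words. Each $\xi_i$ has the form $\omega^{-1}\omega'$, where $\omega$
and $\omega'$ are independent and identically distributed. Its length
is at most a number $L_i$, where
\begin{equation}\label{e:lengths}
 L_1^2+\dots+L_T^2\le CK^\beta R^2 .
\end{equation}

Assume first that the root permutations commute. Then $N_k$ is abelian,
of exponent dividing $d!$. For each generator $\gamma$ of $N_k$ take
$\omega=\gamma^e$, with $e$ uniform in $\{1,\dots,d!\}$, and let $w_k$
be the product of the corresponding factors $\omega^{-1}\omega'$. Its
image is uniform in $N_k$, and~\eqref{e:lengths} holds with $\beta=1$.

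In general, let $\diam N$ denote the largest diameter of a connected
Cayley graph of a finite group $N$. We use two results of Babai and
Seress~\cite[Lemmas~5.1 and~5.4]{BS}. If $N'$ is a nontrivial proper
normal subgroup of $N$, then $\diam N\le4\diam(N/N')\diam N'$. If $N$
is a direct product of $t$ non-abelian simple groups of diameter at
most $D$, then $\diam N\le20t^3D^2$. Also, an abelian group $N$ of
exponent dividing $d!$ has $\diam N\le d!\log_2|N|$.

Now let $N$ be a subgroup of a direct power of $\Sym(X)$. In each
nontrivial coordinate projection of $N$ choose a maximal proper normal
subgroup, and let $N'$ be the intersection of their preimages in $N$.
Then $N/N'$ is a subdirect product of simple groups, and hence a direct
product of simple groups, each of order at most $d!$. Each nontrivial
projection of $N'$ is at most half as large as that of $N$, so after at
most $\log_2d!$ such steps we reach the trivial group. Therefore
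$\diam N$ is bounded by a polynomial in $\log|N|$ that depends only on
$d$.

This applies to $N_k\le\Sym(X)^{X^{k-1}}$. For each nontrivial $N_k$,
represent every element of $N_k$ by a shortest product of the chosen
generators and their inverses, let $\omega$ be uniform among these
representatives, and set $w_k=\omega^{-1}\omega'$. Set $w_k=1$ if $N_k$
is trivial. Then~\eqref{e:lengths} holds with $\beta=\beta(d)$.

In both cases the operator $P_i:h\mapsto\Ex(h\circ\xi_i)$, acting on
functions on $X^n\times X^k$, has the form $AA^*$ for a contraction
$A$. Thus $0\le P_i\le1$. For such an operator $P$ and any functions
$h,h'$, diagonalizing $P$ and using convexity of the square, we get
\[
 \|h-Ph'\|^2=\|(1-P)h+P(h-h')\|^2\le\langle(1-P)h,h\rangle+\|h-h'\|^2
\]
(for projections this is the step behind Sen's non-commutative union
bound~\cite{Sen}). We have $\Ex(f_k\circ w)=P_T\cdots P_1f_k$. By
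induction and Lemma~\ref{l:second},
\begin{align*}
 \|f_k-\Ex(f_k\circ w)\|^2
 &\le\sum_{i=1}^T\langle(1-P_i)f_k,f_k\rangle
 =\frac12\sum_{i=1}^T\Ex\|f_k\circ\xi_i-f_k\|^2\\
 &\le|Q|\,(L_1^2+\dots+L_T^2)\,\En(f).
\end{align*}
Finally,
$\Ex\|f_k\circ w-f_k\|^2=2\langle f_k-\Ex(f_k\circ w),f_k\rangle$, and
the claim follows by the Cauchy--Schwarz inequality.
\end{proof}

In the opposite direction, a random element of a large normal subgroup
is very unlikely to carry any given function close to a given bounded
balanced one. The averaging over translates in the proof is familiar
from the theory of transitive codes.

\begin{lemma}\label{l:scatter}
There is $\eta\in(0,1]$, depending only on $d$, with the following
property. Let $G$ be locally primitive, let $N$ be a normal subgroup of
$G_k$ of order $(d!)^\nu$ that acts trivially on level $k-1$, and let
$\gamma$ be uniformly distributed in $N$. If $\varphi$ is a balanced
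function on $X^k$ with $|\varphi|\le1$, and $\psi$ is any function on
$X^k$, then
\[
 \Ex\exp\bigl(-\nu\|\psi\circ\gamma-\varphi\|^2\bigr)
 \le\exp\bigl(-\eta\nu\|\varphi\|^2\bigr).
\]
\end{lemma}

\begin{proof}
For $H\le\Sym(X)$, let $\Pi_H$ be the orthogonal projection onto the
$H$-invariant functions on $X$. If $L\le\Sym(X)$ is primitive and $H$
is a nontrivial subgroup of $L$, the conjugates of $H$ generate a
nontrivial normal subgroup of $L$, which is transitive. Since there are
finitely many such pairs $(L,H)$, there is $\eta_0\in(0,1]$, depending
only on $d$, such that
\begin{equation}\label{e:primitive}
 \frac1{|L|}\sum_{l\in L}\|\alpha-\Pi_{lHl^{-1}}\alpha\|^2\ge\eta_0\|\alpha\|^2
\end{equation}
for every function $\alpha$ on $X$ with mean zero.

We may assume that $N$ is nontrivial. For $v\in X^{k-1}$, set
$\varphi_v(x)=\varphi(vx)$ and
\[
 D_v=\frac1d\sum_{x\in X}\bigl(\psi(\gamma(vx))-\varphi(vx)\bigr)^2 .
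\]
Choose vertices $v_1,\dots,v_r\in X^{k-1}$ such that the subgroups
$N^{(i)}$ of elements of $N$ acting trivially on the children of
$v_1,\dots,v_i$ form a strictly decreasing chain
\[
 N=N^{(0)}>N^{(1)}>\dots>N^{(r)}=1 .
\]
Each index is at most $d!$, so $r\ge\nu$.

Fix $g\in G_k$. Since $N$ is normal, the vertices $g(v_1),\dots,g(v_r)$
define, in the same way, the chain of subgroups $gN^{(i)}g^{-1}$ of
$N$. Let $H_{g,i}\le\Sym(X)$ be the nontrivial group induced by
$gN^{(i-1)}g^{-1}$ on the children of $v=g(v_i)$, and let
\[
 \sigma_{g,i}=\|\varphi_v-\Pi_{H_{g,i}}\varphi_v\|^2\le1 .
\]
Condition on the action of $\gamma$ on the children of
$g(v_1),\dots,g(v_{i-1})$. This determines
$D_{g(v_1)},\dots,D_{g(v_{i-1})}$, and $\gamma$ becomes uniform on a
coset of $gN^{(i-1)}g^{-1}$. Hence
$D_v=\|\alpha-\varphi_v\circ h^{-1}\|^2$, where $\alpha$ is a fixed
function on $X$ and $h$ is uniform in $H_{g,i}$. The mean of this
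quantity is at least the variance of $\varphi_v\circ h^{-1}$, which is
$\sigma_{g,i}$. Therefore $D_v\ge\sigma_{g,i}$ with conditional
probability at least $1/d!$, and the conditional expectation of
$e^{-D_v}$ is at most
\[
 1-\frac{1-e^{-\sigma_{g,i}}}{d!}\le\exp\Bigl(-\frac{\sigma_{g,i}}{2\,d!}\Bigr).
\]
Applying this for $i=r,r-1,\dots,1$, we obtain
\begin{equation}\label{e:one-chain}
 \Ex\exp\Bigl(-\sum_{i=1}^rD_{g(v_i)}\Bigr)
 \le\exp\Bigl(-\frac1{2\,d!}\sum_{i=1}^r\sigma_{g,i}\Bigr).
\end{equation}

Now let $g$ run over $G_k$. The vertex $g(v_i)$ is equidistributed in
$X^{k-1}$, so the average of $D_{g(v_i)}$ is
$\|\psi\circ\gamma-\varphi\|^2$. As $g$ runs over the elements with
$g(v_i)=v$, the group $H_{g,i}$ runs uniformly over a conjugacy class
of subgroups of the primitive group induced on the children of $v$ by
the stabilizer of $v$. By~\eqref{e:primitive}, the average of
$\sigma_{g,i}$ over $G_k$ is at least $\eta_0\|\varphi\|^2$. Take the
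geometric mean of the inequalities~\eqref{e:one-chain} over $g\in G_k$
and apply H\"older's inequality. With $\eta=\eta_0/(2\,d!)$, this gives
\[
 \Ex\exp\bigl(-r\|\psi\circ\gamma-\varphi\|^2\bigr)
 \le\exp\bigl(-\eta r\|\varphi\|^2\bigr).
\]
Since $\nu/r\le1$, Jensen's inequality allows us to replace $r$ by
$\nu$.
\end{proof}

We can now bound the gap in terms of the growth of the group.

\begin{proposition}\label{p:growth}
Let $\A$ be bireversible and $G$ locally primitive. For $n\ge1$, let
$K=128\eta^{-1}(d\log d)\,n^2$, and let $R$ satisfy
$|B(R)|\ge(d!)^K$. Then
\[
 \delta(n)\ge\frac1{CnK^\beta R^2},
\]
where $\beta$ and $\eta$ are as in Lemma~\ref{l:word} and
Lemma~\ref{l:scatter}.
\end{proposition}

\begin{proof}
Take $f$ from Lemma~\ref{l:flat}, the groups $N_k$ from
Lemma~\ref{l:normal}, and $w=w_1\cdots w_j$ from Lemma~\ref{l:word}.
Let $\nu=\nu_1+\dots+\nu_j$. The choice of $K$ ensures that
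\begin{equation}\label{e:K}
 \eta\nu\|f\|^2\ge\frac{\eta K}{64dn}=2n\log d .
\end{equation}
For $z,z'\in X^n$, define
\begin{align*}
 Y(z,z')&=\sum_{k=1}^j\nu_k\,\|f_k(z',w(\cdot))-f_k(z,\cdot)\|^2,\\
 W(z)&=\sum_{k=1}^j\nu_k\,\|f_k(z,\cdot)\|^2,
\end{align*}
where the norms in the $k$-th terms are norms of functions on $X^k$.

Fix $z$ and $z'$. The words $w_{k+1},\dots,w_j$ act trivially on $X^k$,
so the $k$-th term of $Y(z,z')$ depends only on $w_1,\dots,w_k$. Given
$w_1,\dots,w_{k-1}$, it has the form considered in
Lemma~\ref{l:scatter}, where $\gamma$ is the image of $w_k$ in $G_k$,
\[
 \varphi=f_k(z,\cdot), \qquad \psi=f_k(z',w_1\cdots w_{k-1}(\cdot)).
\]
Indeed, $\varphi$ is balanced and bounded by 1, since $f$ is.
Integrating over $w_j,w_{j-1},\dots,w_1$, in this order, we get
\[
 \Ex\,e^{-Y(z,z')}\le e^{-\eta W(z)} .
\]

We have no information about the random word $w*z$, but it is one of
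only $d^n$ words. Thus, by Jensen's inequality,
\[
 e^{-\Ex Y(z,w*z)}\le\Ex\,e^{-Y(z,w*z)}
 \le\sum_{z'\in X^n}\Ex\,e^{-Y(z,z')}\le d^n e^{-\eta W(z)} .
\]
Take logarithms and average over $z$. The average of $W$ is
$\nu\|f\|^2$, so, by~\eqref{e:K},
\[
 \sum_{k=1}^j\nu_k\,\Ex\|f_k\circ w-f_k\|^2
 \ge\eta\nu\|f\|^2-n\log d\ge\frac\eta2\,\nu\|f\|^2 .
\]
Hence $\Ex\|f_k\circ w-f_k\|^2\ge\frac\eta2\|f\|^2$ for some $k$. By
Lemma~\ref{l:word} and Lemma~\ref{l:flat},
\[
 \delta(n)\ge\En(f)\ge\frac{\|f\|^2}{CK^\beta R^2}\ge\frac1{CnK^\beta R^2}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
By a theorem of Klimann~\cite{Klimann}, a group that is generated by a
bireversible automaton and has an element of infinite order has
exponential growth. So we may take $R\le CK$ in
Proposition~\ref{p:growth}. Since $K\le Cn^2$, we obtain
\[
 \delta(n)\ge\frac1{Cn^{2\beta+5}} .
\]
If the root permutations commute, then $\beta=1$ and the exponent is 7.

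The Aleshin and the Bellaterra automata are bireversible, as one checks
on the six pairs $(s,x)$. They generate, respectively, the free group
of rank three~\cite{VV} and the free product of three groups of order
two (a result of Muntyan and Savchuk; see~\cite[Theorem~1.10.2]{Nek}).
In particular, both groups have exponential growth. An infinite group
generated by an automaton over two letters is transitive on all
levels~\cite[Lemma~3]{class}, and hence locally primitive. Thus the
estimate applies to both automata, with $\kappa=7$.
\end{proof}

Call a state \emph{recurrent} if it can be reached from every state
that can be reached from it. The recurrent states form a subautomaton.

\begin{corollary}\label{c:dichotomy}
Let $\A$ be an automaton over two letters whose recurrent states form a
bireversible automaton, and let $G^0$ be the group they generate. If
$G^0$ is transitive on all levels, then $\delta(n)\ge1/(Cn^{11})$.
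Otherwise $\delta(n)\le C\theta^n$, for some $\theta<1$. In particular,
the spectral gap does not have intermediate decay.
\end{corollary}

\begin{proof}
Assume that $G^0$ is transitive on all levels. The energy for $\A$ is
at least a constant multiple of the energy for its recurrent part, so
we may assume that $G=G^0$. If $G$ is not a torsion group,
Theorem~\ref{t:main} applies. Otherwise $G$ is an infinite, finitely
generated, residually 2 torsion group. It is not virtually nilpotent,
so $|B(R)|\ge\exp(\sqrt R/C)$ by Grigorchuk's theorem on the growth of
residually $p$ groups~\cite{G-hilbert}. Thus we may take $R\le CK^2$ in
Proposition~\ref{p:growth}, which gives the exponent $1+2+8=11$.

Now let $G^0$ have a nonzero invariant function $f$ of mean zero on
some level $m$. From every state, some word of length $|Q|$ leads to a
recurrent state. Therefore, for each $s\in Q$, the proportion of words
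$y\in X^{n-m}$ for which $s_y$ is not recurrent is at most $C\theta^n$,
for some $\theta<1$. The function $yv\mapsto f(v)$ on $X^n$ has mean
zero, norm $\|f\|$, and energy at most $C\theta^n$.
\end{proof}

\section{Some additional comments}\label{s:comments}

The last argument does not use the size of the alphabet. It applies to
the Hanoi Towers automata, in which only the trivial state is
recurrent, and accounts for the exponential decay mentioned in the
introduction (for the expansion of the Hanoi graphs see~\cite{EFM}).
The Hanoi Towers group on three pegs and the Aleshin group both have
exponential growth. What separates them, as far as the gap is
concerned, is Lemma~\ref{l:second}.

The exponent $\kappa$ in Theorem~\ref{t:main} cannot be taken smaller
than 2 in general. To see this, let $Q=X=\mathbb F_3$, $s(x)=x+s$ and
$s_x=s-x$. This is a bireversible automaton of lamplighter type
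(compare~\cite{BDR}), and its gap can be found as in~\cite{GZ}.
Identify $x_0\dots x_{n-1}$ with
$\zeta=\sum x_it^i\in\mathbb F_3[t]/(t^n)$. Then
\[
 s(\zeta)=p\zeta+se, \qquad p=1-\frac t{1-t}, \qquad e=\frac1{1-t}.
\]
Multiplication by $p$ has infinite order on $\mathbb F_3[[t]]$. For a
linear functional $\ell$, let $\chi_\ell=\exp(2\pi i\ell/3)$. The
operator $Ph=\frac13\sum_sh\circ s$ sends $\chi_\ell$ to
$\chi_{\ell(p\,\cdot)}$ if $\ell(e)=0$, and to 0 otherwise. Since
$e,pe,\dots,p^{n-1}e$ is a basis, for $\ell\ne0$ the sequence
$\ell(p^ke)$ has at most $n-1$ consecutive zeros, and this bound is
attained. Thus, on the span of the nontrivial characters, $2M_n=P+P^*$
is the adjacency matrix of a disjoint union of paths, the longest of
which has $n$ vertices. Therefore
\[
 \delta(n)=1-\cos\frac\pi{n+1}.
\]
In particular the graphs are connected, and all hypotheses of the
theorem hold.

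This example shows that a proof of uniform expansion for the Aleshin
and the Bellaterra graphs must use more about these automata than we
have used. Our argument has to overcome the $d^n$ possible values of
$w*z$, so it requires words whose length grows at least linearly with
$n$. For that reason we do not expect it to give a constant gap.

Local primitivity enters only through Lemma~\ref{l:scatter}. We do not
know whether transitivity on all levels suffices for every alphabet,
whether the best exponent for $|X|=2$ is at most 2, or whether
intermediate decay can occur for automata outside the class considered
here.

\end{document}
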